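\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\sP}{\#\mathrm{P}}
\DeclareMathOperator{\Ferm}{Ferm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\title{From the permanent to the fermionant\\ with one vertex per entry\\[2mm]
\large A short proof of the hardness of the fermionant\\
and of immanants of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fermionant $\Ferm^k$ weights a permutation by $-k$ for each of its cycles.
De Rugy-Altherre proved that it is $\VNP$-complete for every rational
$k\neq0,1$. We derive this theorem from a single identity,
$\Ferm^k(G_n)=(k-k^2)^n\per_n$, where $G_n$ is an explicit graph with one vertex
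for each row, each column and each entry of an $n\times n$ matrix. The identity
is proved by counting the places where a vertex can be inserted in a cycle
cover. We also deduce the two other results of de Rugy-Altherre: the
$\sP$-completeness of the fermionant on $\{0,1\}$-matrices, and the
$\VNP$-completeness of immanants of bounded width with $n^\epsilon$ boxes outside
the first column.
\end{abstract}

\section{Introduction}

Valiant's conjecture $\VP\neq\VNP$ says that the permanent, unlike the
determinant, has no arithmetic circuits of polynomial size. To locate the
difference between the two polynomials, one can place both in a family with a
parameter and ask which members are hard. De Rugy-Altherre~\cite{dRA13} answered
this question for the fermionant and for immanants of bounded width. The purpose
of this paper is to give short proofs of these answers.

The fermionant comes from physics~\cite{CW11}. Up to sign, its values at $k=1$
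and $k=-1$ are the determinant and the permanent. Mertens and Moore~\cite{MM13}
obtained $\sP$-hardness for $k>2$ from the Tutte polynomial, and asked for a
direct reduction from the permanent. In the language of the cover polynomial,
the counting problem had been shown hard by Bl\"aser and Dell~\cite{BD07}. The
proof of $\VNP$-completeness in~\cite{dRA13} chains copies of a graph with
three-vertex iff-gadgets, controls these gadgets by two inductions, and recovers
the Hamiltonian cycle polynomial by interpolation.

More direct reductions have appeared since. The closest to ours is that of
Curticapean~\cite{Cur21}, which builds on~\cite{BC11}. It replaces each edge of a
bipartite graph by a gadget in which the unwanted cycle covers cancel in pairs,
leaving one passive state and four active states. It was designed for immanants,
but could be applied to the fermionant too. For $k=2$, Dong, Wu and
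Gao~\cite{DWG26} reduce the permanent to the fermionant with six new vertices per
entry. In work on anyonic sampling, where amplitudes weight permutations by their
inversions, Qiang et al.~\cite{Q26} state a reduction with matrices of order
$4n^2+4n$ to a function that they also call the fermionant.

We borrow from these works the plan of one gadget per edge, with a perfect
matching as the surviving configuration. What is new, to our knowledge, is that
a \emph{single vertex} suffices, and that it can be summed out directly. This
vertex either stays on its loop, for a factor $-1$, or enters one of $d$
available arcs, for a factor $1$ each. The total $d-1$ vanishes when $d=1$, and
there is nothing else to cancel. The reduction makes one oracle call, and its
constant $(k-k^2)^n$ is zero exactly at the two easy values of $k$.

Immanants are indexed by Young diagrams. They are easy when boundedly many boxes
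lie outside the first column (cf.~\cite{Har85,Bur00}), and hard when two
consecutive rows differ polynomially in length (cf.~\cite{BB03}). The case of
bounded width was settled in~\cite{dRA13} by a case analysis with the
Murnaghan--Nakayama rule. Curticapean~\cite{Cur21} then removed the bound on the
width, and Dong, Wu and Gao~\cite{DWG26} obtained completeness under projections
for the rectangle with two columns. We reprove the theorem of~\cite{dRA13}. As in
that paper we reduce from $\Ferm^2$, and as in~\cite{BB03,dRA13,DWG26} we pad the
input with a constant diagonal block. One lemma then covers all the diagrams
at once.

\section{Definitions}

We work over $\mathbb Q$ and follow~\cite{Bur00}. A \emph{p-family} is a sequence
$(f_n)$ of polynomials with polynomially bounded degree and number of variables.
It belongs to $\VP$ if it has arithmetic circuits of polynomial size, with
arbitrary rational constants. It belongs to $\VNP$ if
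$f_n(\bar x)=\sum_{\bar e}g_n(\bar x,\bar e)$ for some $(g_n)\in\VP$, where
$\bar e$ ranges over Boolean vectors. We say that $(f_n)$ \emph{c-reduces} to
$(g_n)$ if $f_n$ has circuits of polynomial size when gates evaluating $g_{q(n)}$
are allowed, for some polynomially bounded $q$. This relation is transitive.

We use the following classical facts.
\begin{itemize}
\item The determinant is in $\VP$. The permanent is
$\VNP$-complete~\cite{Val79a}, and its evaluation on $\{0,1\}$-matrices is
$\sP$-complete~\cite{Val79b}.
\item \emph{Valiant's criterion}~\cite[Prop.~2.20]{Bur00}: a multilinear p-family
is in $\VNP$ if the coefficient of a monomial is a $\sP/\mathrm{poly}$ function
of that monomial. Moreover, $\VNP$ is closed under sums, multiplication by
constants, and substitution of constants for variables.
\end{itemize}

Throughout, $X=(x_{ij})$ is a square matrix of variables. For a permutation
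$\pi$, we write $x_\pi=\prod_i x_{i,\pi(i)}$ and denote by $c(\pi)$ the number of
its cycles.

\section{The fermionant}

For $n\geq1$, the \emph{fermionant} with parameter $k$ is
\[
\Ferm^k_n(X)=(-1)^n\sum_{\pi\in S_n}(-k)^{c(\pi)}x_\pi .
\]

\begin{thm}[\cite{dRA13}]\label{thm:ferm}
Let $k\in\mathbb Q$. The family $\Ferm^k$ is zero if $k=0$, belongs to $\VP$ if
$k=1$, and is $\VNP$-complete under c-reductions in all other cases.
\end{thm}

Let $G$ be a directed graph with weighted arcs, where loops and parallel arcs are
allowed. The $(s,t)$ entry of its matrix is the sum of the weights of the arcs
$s\to t$, and $\Ferm^k(G)$ denotes the fermionant of this matrix. A \emph{cycle
cover} is a set $C$ of arcs with exactly one arc leaving and one arc entering
each vertex. Its \emph{value} $\omega(C)$ is the product of the weights of its
arcs, times $-k$ for each cycle. Expanding the entries gives
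\[
\Ferm^k(G)=(-1)^{|V(G)|}\sum_C\omega(C).
\]

For $k\neq0$, let $G_n$ be the graph with the $n^2+2n$ vertices $u_i$, $v_j$,
$z_{ij}$ ($1\leq i,j\leq n$) and, for each pair $(i,j)$, nine arcs on
$\{u_i,v_j,z_{ij}\}$ with the following weights (rows are tails, columns are
heads):
\[
\begin{array}{c|ccc}
 & u_i & v_j & z_{ij}\\ \hline
u_i    & x_{ij} & x_{ij} & x_{ij}\\
v_j    & 1 & 1 & 1\\
z_{ij} & 1 & 1 & 1/k
\end{array}
\]
We call these nine arcs the \emph{gadget} $(i,j)$. Every arc belongs to exactly
one gadget. In particular, $u_i$ and $v_j$ each carry $n$ distinct loops.

\begin{lem}\label{lem:main}
$\Ferm^k(G_n)=(k-k^2)^n\per_n(X)$.
\end{lem}

\begin{proof}
Let $H$ be $G_n$ without the vertices $z_{ij}$. For a cycle cover $C$ of $H$, let
$d_{ij}$ be the number of arcs of $C$ in the gadget $(i,j)$. These arcs start at
$u_i$ or $v_j$, so $d_{ij}\leq2$.

Every cycle cover of $G_n$ arises in exactly one way from a cycle cover $C$ of
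$H$ by placing each $z_{ij}$, independently of the others,
\begin{itemize}
\item either on its own loop, which multiplies the value by
$(-k)\cdot\frac1k=-1$;
\item or inside one of the $d_{ij}$ arcs of $C$ in its gadget, so that $s\to t$
becomes $s\to z_{ij}\to t$. This changes neither the product of the weights nor
the number of cycles.
\end{itemize}
The covers of $G_n$ arising from $C$ therefore have total value
\[
\omega(C)\prod_{i,j}(d_{ij}-1).
\]

This vanishes unless every $d_{ij}$ is $0$ or $2$. In that case, since exactly
one arc of $C$ leaves each vertex of $H$, the pairs $(i,j)$ with $d_{ij}=2$ are
the pairs $(i,\sigma(i))$ of a permutation $\sigma\in S_n$. In each of these $n$
gadgets, $C$ consists either of the two loops, of value $k^2x_{ij}$, or of the
$2$-cycle, of value $-kx_{ij}$. Each of the other $n^2-n$ gadgets gives a factor
$-1$, and $n^2-n$ is even. So the sum over all cycle covers of $G_n$ is
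$\sum_\sigma(k^2-k)^nx_\sigma$. It remains to multiply by
$(-1)^{n^2+2n}=(-1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ferm}]
We have $\Ferm^0_n=0$, and $\Ferm^1_n=\det_n$ because
$\sgn(\pi)=(-1)^{n-c(\pi)}$. With new variables $t_1,\dots,t_n$, the family
$\sum_\pi t_{c(\pi)}x_\pi$ is in $\VNP$ by Valiant's criterion. Setting
$t_c=(-1)^n(-k)^c$ shows that $\Ferm^k\in\VNP$. If $k\neq0,1$, then
$k-k^2\neq0$, and Lemma~\ref{lem:main} computes $\per_n$ with $O(n^2)$ additions,
one call to $\Ferm^k_{n^2+2n}$ and one multiplication by a constant.
\end{proof}

The same graph gives the counting version. As the fermionant may be negative or
fractional, $\sP$-completeness here means equivalence to a $\sP$-complete problem
under polynomial-time Turing reductions. The proof is in
Appendix~\ref{app:count}.

\begin{coro}\label{cor:count}
For every rational $k\neq0,1$, evaluating $\Ferm^k$ on $\{0,1\}$-matrices is
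$\sP$-complete.
\end{coro}

\section{Immanants of bounded width}

A Young diagram $Y$ with $|Y|$ boxes indexes an irreducible character $\chi_Y$ of
$S_{|Y|}$. Its \emph{immanant} is $\im_Y(X)=\sum_\pi\chi_Y(\pi)x_\pi$. Fix
$w\geq2$ and suppose that $Y$ has at most $w$ columns, of lengths
$\ell_1\geq\dots\geq\ell_w\geq0$. We put $\ell_{w+1}=0$ and write
$b(Y)=\ell_2+\dots+\ell_w$ for the number of boxes outside the first column.

Take variables $y_1,\dots,y_w$, and let $[y^\beta]f$ denote the coefficient of
$y_1^{\beta_1}\cdots y_w^{\beta_w}$ in $f$. It is zero if some $\beta_r$ is
negative. For a permutation $\pi$ and a vector $\beta\in\mathbb N^w$, let
\[
p_\pi=\prod_{\text{cycles }C\text{ of }\pi}\bigl(y_1^{|C|}+\dots+y_w^{|C|}\bigr),
\qquad
a_\beta=\sum_{\sigma\in S_w}\sgn(\sigma)\,
y_{\sigma(1)}^{\beta_1}\cdots y_{\sigma(w)}^{\beta_w}.
\]
Let $\rho=(w-1,\dots,1,0)$ and $\alpha=(\ell_1,\dots,\ell_w)+\rho$, so that
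$\alpha$ is strictly decreasing. We need two textbook facts
\cite[I.2, I.3, I.7]{Mac95}.
\begin{itemize}
\item Frobenius's formula, applied to the transpose of $Y$, reads
\begin{equation}\label{eq:frob}
\chi_Y(\pi)=\sgn(\pi)\,[y^\alpha]\,(a_\rho\,p_\pi).
\end{equation}
\item The $p_\tau$ with $\tau\in S_m$ span the homogeneous symmetric polynomials
of degree $m$. Multiplication by $a_\rho$ maps this space onto the space $W_m$ of
homogeneous alternating polynomials of degree $m+\binom w2$. In particular,
$\dim W_m\leq(m+1)^w$.
\end{itemize}

Let $X\oplus P_\tau$ be the block-diagonal matrix formed by $X$ and the
permutation matrix of $\tau$.

\begin{lem}\label{lem:imm}
Suppose that $\ell_j-\ell_{j+1}\geq n$ for some $j$ with $2\leq j\leq w$. Then
$\Ferm^2_n(X)$ is a rational linear combination of at most $(|Y|+1)^w$
polynomials of the form $\im_Y(X\oplus P_\tau)$.
\end{lem}

\begin{proof}
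Let $m=|Y|-n$, and consider the linear map defined on $W_m$ by
\[
I(g)=\sum_{\pi\in S_n}\sgn(\pi)\,[y^\alpha](g\,p_\pi)\;x_\pi .
\]
For $\tau\in S_m$, only the permutations $\pi\oplus\tau$ contribute to
$\im_Y(X\oplus P_\tau)$, and $p_{\pi\oplus\tau}=p_\pi p_\tau$. So~\eqref{eq:frob}
gives $\im_Y(X\oplus P_\tau)=\sgn(\tau)\,I(a_\rho p_\tau)$. Since $W_m$ has a basis
made of at most $(m+1)^w$ of the $a_\rho p_\tau$, it suffices to show that
$\Ferm^2_n$ lies in the image of $I$.

For an integer $i$, let
\[
D_i=\sum_{\pi\in S_n}\sgn(\pi)\,[y_1^iy_2^{n-i}]\,p_\pi\;x_\pi .
\]
Then $D_i=D_{n-i}$, and $D_i=0$ for $i<0$. As
$p_\pi(1,1,0,\dots,0)=2^{c(\pi)}$, we have $\Ferm^2_n=D_0+\dots+D_n$.

Fix $0\leq i\leq n/2$, and obtain $\beta$ from $\alpha$ by subtracting $i$ from
$\alpha_{j-1}$ and $n-i$ from $\alpha_j$. By hypothesis $\beta_{j-1}$ and $\beta_j$
are nonnegative, and they exceed $\alpha_{j+1}$ if $j<w$. In particular
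$a_\beta\in W_m$. If the monomial of $a_\beta$ indexed by $\sigma$ divides
$y^\alpha$, then $\beta_r\leq\alpha_{\sigma(r)}$ for all $r$. This forces
$\sigma(r)\leq r$ for $r\neq j-1$, and $\sigma(j-1)\leq j$. Hence $\sigma$ is the
identity or the transposition of $j-1$ and $j$. With
$\delta=\alpha_{j-1}-\alpha_j\geq1$, we get
\[
[y^\alpha](a_\beta\,p_\pi)
=[y_{j-1}^{\,i}\,y_j^{\,n-i}]\,p_\pi
-[y_{j-1}^{\,n-i+\delta}\,y_j^{\,i-\delta}]\,p_\pi .
\]
(This is the Jacobi--Trudi identity for a skew diagram with two columns.) Since
$p_\pi$ is symmetric, it follows that $I(a_\beta)=D_i-D_{i-\delta}$. By induction
on $i$, the image of $I$ contains $D_i$ for all $i\leq n/2$. It therefore
contains every $D_i$, and their sum.
\end{proof}

\begin{thm}[\cite{dRA13}]\label{thm:imm}
Let $(Y_n)$ be Young diagrams with at most $w$ columns, where $w$ is fixed and
$|Y_n|$ is polynomially bounded, so that $(\im_{Y_n})$ is a p-family.
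\begin{itemize}
\item If $b(Y_n)$ is bounded, then $(\im_{Y_n})\in\VP$.
\item If $b(Y_n)\geq n^\epsilon$ for some $\epsilon>0$ and all large $n$, then
$(\im_{Y_n})$ is $\VNP$-complete under c-reductions.
\end{itemize}
\end{thm}

\begin{proof}
The two upper bounds are known, and Appendix~\ref{app:upper} recalls their
proofs. For hardness, note that
$b(Y)=\sum_{j=2}^w(j-1)(\ell_j-\ell_{j+1})$, so some $j\geq2$ satisfies
$\ell_j-\ell_{j+1}\geq b(Y)/w^2$. For large $n$, Lemma~\ref{lem:imm} thus applies
to $Y_q$ with $q=\lceil(w^2n)^{1/\epsilon}\rceil$, and it computes $\Ferm^2_n$
with polynomially many calls to $\im_{Y_q}$. We conclude by
Theorem~\ref{thm:ferm}.
\end{proof}

This includes the rectangle with two columns of length $n$. The assumption
$|Y_n|=\Omega(n)$ made in~\cite{dRA13} is not needed.

\section{Conclusion and perspectives}

Lemma~\ref{lem:main} shows where the determinant escapes. Two matched vertices
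are covered either by two loops or by a $2$-cycle, for a total of $k^2-k$. For
$k\neq0$, these two covers cancel only when $k=1$, and otherwise the permanent
survives. The lemma holds over any field, so Theorem~\ref{thm:ferm} holds over
every field of characteristic other than $2$.

The argument has two limits. The diagonal entries $\sum_jx_{ij}$ of our matrix
are linear forms, so the reduction is not a projection in the strict sense. Also,
inserting a vertex preserves the number of cycles but not their lengths, which is
why immanants require the separate Lemma~\ref{lem:imm}. It would be interesting
to know whether the full dichotomy of~\cite{Cur21}, which includes the staircase
diagrams, can be derived from the fermionant in a similar way.

\appendix

\section{Appendix: the counting version}\label{app:count}

We remove the weights by the standard method of simulation and interpolation.

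\begin{proof}[Proof of Corollary~\ref{cor:count}]
The number of cycle covers of a graph with a given number of cycles is a $\sP$
function, so a $\sP$ oracle suffices to evaluate $\Ferm^k$.

Conversely, let $X$ be a $\{0,1\}$-matrix of order $n$, and let $M$ be the matrix
of $G_n$, of order $N=n^2+2n$. Its off-diagonal entries are $0$ or $1$. Its
diagonal entry is $1/k$ at each $z_{ij}$, and an integer $m_s\in\{0,\dots,n\}$ at
each other vertex $s$. Replace these entries by $-\eta/k$ and $-\xi m_s/k$
respectively, and let $f(\xi,\eta)$ be the fermionant of the resulting matrix.
This polynomial has degree at most $N$, and Lemma~\ref{lem:main} gives
\[
f(-k,-1)=(k-k^2)^n\per(X).
\]
By interpolation, it suffices to compute $f$ on $\{0,\dots,N\}^2$.

At such a point, each vertex $s$ has a loop of weight $-h/k$ for some integer
$0\leq h\leq nN$. This loop contributes $1$ to a cover that avoids it and $h$ to a
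cover that uses it. Replace it by $h$ new vertices, each with a loop and with
arcs to and from $s$, all of weight $1$. In a cycle cover, either all the new
vertices are on their loops, which contributes $(-k)^h$, or exactly one of them
forms a $2$-cycle with $s$, which contributes $h(-k)^h$ in total. The order grows
by $h$, so the fermionant is multiplied by $k^h\neq0$. After doing this at every
vertex, we have a $\{0,1\}$-matrix of polynomial order whose fermionant is
$f(\xi,\eta)$ times a known power of $k$.
\end{proof}

\section{Appendix: the upper bounds in Theorem~\ref{thm:imm}}\label{app:upper}

Let $N=|Y|$. Expanding $a_\rho$ in~\eqref{eq:frob} writes $\im_Y$ as a signed sum
of at most $w!$ polynomials
\[
E_\gamma=\sum_{\pi\in S_N}\sgn(\pi)\,[y^\gamma]p_\pi\;x_\pi ,
\]
where $\gamma\in\mathbb N^w$ has sum $N$ and
$\gamma_1\geq\alpha_1-(w-1)=N-b(Y)$. The coefficient $[y^\gamma]p_\pi$ counts the
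ordered partitions $(T_1,\dots,T_w)$ of $\{1,\dots,N\}$ into $\pi$-stable sets of
sizes $\gamma_1,\dots,\gamma_w$.

This count is a $\sP$ function of $(\pi,\gamma)$. By Valiant's criterion,
$\sum_\pi t_{c(\pi)}\,[y^\gamma]p_\pi\;x_\pi$ defines a family in $\VNP$, and
setting $t_c=(-1)^{N-c}$ gives $E_\gamma$. Hence $(\im_{Y_n})\in\VNP$.

Exchanging the two summations gives
\[
E_\gamma=\sum_{(T_1,\dots,T_w)}\ \prod_{r=1}^w\det X[T_r],
\]
where the sum is over all ordered partitions with $|T_r|=\gamma_r$, and $X[T]$ is
the principal submatrix on $T$. There are at most
$N!/\gamma_1!\leq N^{b(Y)}$ terms. Hence $(\im_{Y_n})\in\VP$ when $b(Y_n)$ is
bounded. \qed

\end{document}
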